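# AMS-02 positron excess from invisibly decaying fermion DM and regeneration in the Galactic disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter (DM) decaying throughout the halo can reproduce the AMS-02 positron excess, but it overproduces isotropic gamma rays by an order of magnitude. In this paper we present a renormalizable model with local $U(1)_X$ symmetry in which thermal fermionic DM, distributed in an ordinary halo, decays invisibly into a right-handed neutrino and a boosted scalar $X_L$. Baryons in the Galactic disk source a $U(1)_X$ potential that regenerates a partner $X_S$, which decays into four muons. We solve the regeneration problem for a thin disk and bound it for arbitrary matter distributions. With two DM components and a power-law background, the AMS-02 parametrization is matched to 3% between 25 and 400 GeV. The gamma-ray energy flux produced outside our disk is at least 50–75 times smaller than for halo decay. The model requires a violation of the equivalence principle with Eötvös parameter $\eta\gtrsim7\times10^{-18}$.

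## I. Introduction

The rising positron fraction found by PAMELA [1] has been followed up by AMS-02, which has measured the positron flux to 1 TeV [2]. Pulsars are a possible source [3], and so is DM with a lifetime of order $10^{27}$ s. Ko and Tang [4] realized the second possibility with a local dark gauge symmetry. Their thermal fermion decays into a neutrino and a light dark Higgs boson, which gives muons and no antiprotons.

Such models face a problem that a better choice of decay channel does not cure. The $e^\pm$ are injected wherever there is DM, and they upscatter background photons into the Fermi band. From the isotropic gamma-ray background (IGRB) [5], Blanco and Hooper [6] obtained $\tau\gtrsim(1\text{–}5)\times10^{28}$ s for a wide range of masses and channels, including $e^+e^-$ and $\mu^+\mu^-$.

Several remedies have been proposed. One can postulate that the active DM forms a dark disk [7], or a dense component at the Galactic center [8]. Farzan and Rajaee [9] kept a standard halo and let DM decay into long-lived millicharged particles. This removes the emission from our halo, but the extragalactic emission remains. Closest in spirit to our work, Davoudiasl and Gehrlein [10] made the visible branching ratio of a mediator depend on the baryon density, through a higher-dimensional operator with an ultralight scalar. They applied this to the Galactic center excess and noted that decaying DM could be treated similarly. Matter-induced decays near the Earth were studied in Ref. [11].

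In this paper we suppress both the halo and the extragalactic emission, in a renormalizable model of thermal DM with a standard halo. To our knowledge this has not been done before. The DM decays invisibly everywhere, and the Galactic disk acts as a converter for the decay products that cross it.

We borrow the conversion mechanism from kaon regeneration [12]. A Galactic vector potential mixing $K_L$ with $K_S$ was proposed in 1964 [13], and Weinberg [14] pointed out that longitudinal emission in vacuum strongly constrains that idea. We compute the corresponding processes here. They can be small enough, and they turn into a lower bound on the new force.

The paper is organized as follows. Section II gives the model and Sec. III its decay modes. Section IV treats regeneration, and Sec. V a two-component variant. The positron and gamma-ray fluxes are computed in Secs. VI and VII, and we conclude in Sec. VIII. All numbers are direct evaluations of the displayed formulas; no propagation code or likelihood fit is used.

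## II. Model

We add to the Standard Model (SM) three $\nu_R$, which give Dirac neutrino masses, and a $U(1)_X$ gauge boson $Z'$ with
$$D_\mu=\partial_\mu-i\left[g_XQ_X+g_B(B-L)\right]Z'_\mu .$$
The dark sector contains:

- a Dirac fermion $\chi$ with $B-L=-1$, which is the DM;
- a dark Higgs field $\Phi$ and a complex scalar $X$, both with $Q_X=1$;
- neutral real scalars $S$ (heavy), $\phi$ (light) and $\zeta_{1,2}$ (massless).

The theory is anomaly free, and the $B-L$ current is separately conserved. With
$$O_+=\Phi^\dagger X+X^\dagger\Phi,\qquad O_-=i(X^\dagger\Phi-\Phi^\dagger X),$$
the masses and interactions are
$$
\begin{aligned}
-\mathcal L={}&m\bar\chi\chi+(yS\bar\chi\nu_R+\text{h.c.})+\tfrac12M^2S^2+\lambda_SS^2|H|^2+V_\phi(\phi,H)\\
&+\lambda_\Phi\left(|\Phi|^2-\tfrac12v_\Phi^2\right)^2+m_X^2|X|^2\\
&+A\,SO_-+\kappa\,\phi^2O_++\kappa'\zeta_1\zeta_2O_-+\xi\,O_+^2 .
\end{aligned}\tag{2.1}
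$$

We impose a dark charge conjugation $C$, as in Ref. [15]. It takes $\Phi\to\Phi^\dagger$ and $X\to X^\dagger$, and flips the signs of $Z',\chi,S,\zeta_2$. The coupling of $Z'$ to $B-L$ breaks $C$, but in vacuum the effects on $X$ are proportional to $g_Xg_B\sim10^{-63}$.

Only the last line of Eq. (2.1) breaks the phase symmetry of $X$ alone, so its couplings can be naturally small. Other allowed terms, including kinetic mixing, are taken no larger than the values induced by loops of these fields.

After symmetry breaking we write $\Phi=(v_\Phi+\sigma+iG)/\sqrt2$ and $X=(X_S+iX_L)/\sqrt2$, so that
$$O_+=(v_\Phi+\sigma)X_S+GX_L,\qquad O_-=(v_\Phi+\sigma)X_L-GX_S .\tag{2.2}$$
The $Z'$ has range $\ell_Z=1/(g_Xv_\Phi)$. In particle decays its longitudinal mode can be replaced by the Goldstone boson $G$, and its transverse modes decouple.

As in Ref. [4], $\phi$ mixes with the SM Higgs boson and lies just above the dimuon threshold, so it decays promptly into $\mu^+\mu^-$. A mixing angle near $5\times10^{-5}$ is suitable [16], and the fluxes do not depend on its value. We measure $\phi$ from the minimum of $V_\phi$.

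Our benchmark is
$$
\begin{gathered}
m=6.4~\text{TeV},\quad M^2=2m^2,\quad v_\Phi=2~\text{TeV},\quad m_X=3~\text{GeV},\quad m_\phi=220~\text{MeV},\\
\lambda_S=10^{-2},\quad \ell_Z=500~\text{pc},\quad g_B=6.2\times10^{-26},
\end{gathered}\tag{2.3}
$$
which corresponds to $g_X=6\times10^{-39}$.

The $B-L$ charge of neutral matter is its neutron number. The neutron number per atomic mass unit is $0.513$ for the Earth and differs by $0.056$ between the MICROSCOPE test masses [17]. Hence
$$\eta(\text{Ti,Pt})=\frac{0.513\times0.056\,g_B^2}{4\pi G_Nm_u^2}=3.9\times10^{-15}\left(\frac{g_B}{10^{-25}}\right)^2 .\tag{2.4}$$
The measured value $\eta=(-1.5\pm2.7)\times10^{-15}$ [18] requires $g_B\lesssim10^{-25}$, which the benchmark satisfies.

## III. Decay Modes

Exchange of $S$ generates the Yukawa coupling $\lambda_{\rm eff}\,\bar\chi\nu_RX_L$, with $\lambda_{\rm eff}=yAv_\Phi/M^2$. The dominant DM decay is therefore
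$$\Gamma\equiv\Gamma(\chi\to\nu_RX_L)=\frac{\lambda_{\rm eff}^2\,m}{32\pi},\qquad E_X=\frac m2 .\tag{3.1}$$
The symmetry $C$ forbids $\chi\to\nu_RX_S$.

The two components of $X$ have different fates. Neglecting final-state masses,
$$\Gamma_S\equiv\Gamma(X_S\to\phi\phi)=\frac{\kappa^2v_\Phi^2}{8\pi m_X},\qquad
\Gamma_L\equiv\Gamma(X_L\to\zeta_1\zeta_2)=\frac{\kappa'^2v_\Phi^2}{16\pi m_X}.\tag{3.2}$$
We take $\kappa=5\times10^{-19}$ and $\Gamma_L=10^{-4}\Gamma_S$. The decay lengths are then $\ell_S=E_X/(m_X\Gamma_S)\simeq500$ pc and $\ell_L\simeq5$ Mpc. Thus $X_L$ crosses the halo freely and later disappears into invisible particles.

Regeneration needs a small splitting $\Delta m^2=m_{X_S}^2-m_{X_L}^2$. The $\phi$ loop contributes $(m_X\Gamma_S/\pi)\ln(\Lambda^2/m_X^2)$ in magnitude, which is about $4m_X\Gamma_S$ for $\Lambda=v_\Phi$. The coupling $\xi$ adds $2\xi v_\Phi^2$. The condition $|\Delta m^2|\lesssim m_X\Gamma_S$ therefore needs a cancellation of about one part in four. We set $\Delta m^2=0$ in the benchmark.

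Gauge invariance makes two visible decays unavoidable, through the Goldstone terms in Eq. (2.2).

The first is $\chi\to\nu_RX_SG$. Let $q^2=zm^2$ be the squared invariant mass of $X_SG$. Relative to Eq. (3.1), the factor $Av_\Phi/M^2$ in the amplitude becomes $A/(M^2-q^2)$. The remaining spin sum and phase space give $(1-z)^2dq^2/16\pi^2$. The mean energy of $X_S$ is $(1+z)E_X/2$. The energy carried by $X_S$ per decay, in units of $E_X$, is therefore
$$\epsilon_{\rm dir}=\frac{m^2}{16\pi^2v_\Phi^2}\,I,\qquad
I=\int_0^1\frac{(1+z)(1-z)^2\,dz}{2(1-zm^2/M^2)^2}\ \ge\ \frac5{24}.\tag{3.3}$$
For $M^2=2m^2$ we have $I=10-14\ln2=0.296$, and the benchmark gives $\epsilon_{\rm dir}=0.019$. The similar decay $\chi\to\nu_RX_L\sigma$ adds at most a few percent of softer $X_L$, which we neglect.

The second is $X_L\to G\phi\phi$. Its amplitude is that of $X_S\to\phi\phi$ divided by $v_\Phi$. With $r=4m_\phi^2/m_X^2$,
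$$\frac{\Gamma(X_L\to G\phi\phi)}{\Gamma_S}=\frac{m_X^2}{16\pi^2v_\Phi^2}\int_r^1dz\,(1-z)\sqrt{\frac{1-r/z}{1-r}}\ \le\ \frac{m_X^2}{32\pi^2v_\Phi^2}.\tag{3.4}$$
Multiplying by $\Gamma_S/\Gamma_L$, fewer than $10^{-4}$ of the $X_L$ decay visibly in vacuum.

Antiprotons require Higgs emission from the virtual $S$. Its branching ratio is of order $(2\lambda_Sv_H)^2m^2/(16\pi^2M^4)\lesssim10^{-8}$, which is negligible.

## IV. Regeneration

Nonrelativistic matter with neutron density $n_n$ sources the potential
$$(-\nabla^2+\ell_Z^{-2})V=g_Xg_B\,n_n,\qquad V\equiv g_XZ'_0 .\tag{4.1}$$
In unitary gauge, $V$ shifts the energies of $X$ and $X^\dagger$ in opposite directions, so it rotates $X_L$ into $X_S$. For $E_X\gg m_X$, the Klein–Gordon equation along a path $l$ reduces to
$$\frac{d\psi_L}{dl}=-V\psi_S,\qquad \frac{d\psi_S}{dl}=V\psi_L-\gamma\psi_S,\qquad
\gamma=\frac1{2\ell_S}+i\frac{\Delta m^2}{2E_X},\tag{4.2}$$
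where we have dropped $\Gamma_L$. The norm obeys $d(|\psi_L|^2+|\psi_S|^2)/dl=-|\psi_S|^2/\ell_S$. An incoming $X_L$ therefore ends as four muons with probability
$$P=1-|\psi_L(\infty)|^2=\frac1{\ell_S}\int|\psi_S|^2dl .$$

We first derive two bounds that hold for any $V(l)$ and any $\Delta m^2$. The norm never exceeds one, so $|\psi_S|\le(1-|\psi_L|^2)^{1/2}$. The first of Eqs. (4.2) then gives $d\arccos|\psi_L|/dl\le|V|$. Integrating, and using $\max(\sin^2\Theta/\Theta)=0.725$,
$$P\le\sin^2\min\left(\Theta,\frac\pi2\right)\le0.73\,\Theta,\qquad\Theta=\int|V|\,dl .\tag{4.3}$$

The second of Eqs. (4.2) gives $\psi_S(l)=\int^le^{-\gamma(l-l')}V\psi_L\,dl'$. The kernel has $L^1$ norm $2\ell_S$, and $|\psi_L|\le1$. Young's convolution inequality then yields
$$P\le4\ell_S\int V^2dl .\tag{4.4}$$
The first bound will control other galaxies, and the second diffuse gas.

Next we consider the local disk. Its baryonic surface density is $\Sigma_\odot=47\,M_\odot/\text{pc}^2$ [19]. Including stellar remnants, about 18% of the nucleons are neutrons, so the neutron column is $N=1.06\times10^{21}\,\text{cm}^{-2}$. Treating the disk as a thin plane,
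$$V(z)=\frac{\Theta_0}{2\ell_Z}e^{-|z|/\ell_Z},\qquad \Theta_0=\frac{g_BN\ell_Z}{v_\Phi},\tag{4.5}$$
and the benchmark has $\Theta_0=1.0$.

Equation (4.2) with this potential is the Demkov problem [20] with a decaying level. Let $u$ be the cosine of the angle of incidence. On the incoming side, use the variable $t=\int_{-\infty}^lV\,dl'=V\ell_Z/u$. Then
$$\psi_L''+\frac pt\psi_L'+\psi_L=0,\qquad \psi_S=-\psi_L',\qquad p=\frac{\gamma\ell_Z}{u}.$$
With $c=(1+p)/2$, the solution that starts as pure $X_L$ is
$$\psi_L={}_0F_1\left(;c;-\frac{t^2}4\right),\qquad \psi_S=\frac t{2c}\,{}_0F_1\left(;c+1;-\frac{t^2}4\right).\tag{4.6}$$

The matrix $\mathcal H$ of the system (4.2) satisfies $\mathcal H^T=\sigma_3\mathcal H\sigma_3$, and $V$ is even in $z$. The outgoing evolution is thus $\sigma_3U^T\sigma_3$, where $U$ is the incoming one. It follows that
$$P(u)=1-\left|\psi_L^2-\psi_S^2\right|^2_{\,t=\Theta_0/2u}.\tag{4.7}$$
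For $\gamma\to0$ this reduces to $\sin^2(\Theta_0/u)$, as it should. For $\Theta_0=1$ we find:

| $u$ | 1 | 0.75 | 0.5 | 0.25 | $\bar P=\int_0^12uP\,du$ |
|---|---|---|---|---|---|
| $P$ for $\ell_S=\ell_Z$ | 0.45 | 0.62 | 0.85 | 1.00 | 0.69 |
| $P$ for $\ell_S=\ell_Z/4$ | 0.20 | 0.27 | 0.39 | 0.64 | 0.34 |

The $X_L$ intensity from a direction with DM column density $D$ is $F\Gamma D/(4\pi m)$, where $F$ is the fraction of DM in $\chi$. The number of conversions per unit disk area and time is therefore
$$Q=\frac{F\,\Gamma\,\bar P\,\bar D}{2m},\tag{4.8}$$
where $\bar D$ is the sky average of $D$ weighted by $uP$.

We use the NFW halo of Ref. [6], with $r_s=20$ kpc and $\rho_\odot=0.4\,\text{GeV/cm}^3$. The mean of $D$ over two opposite directions is at least $1.7\times10^{22}\,\text{GeV/cm}^2$, its value at right angles to the Galactic center. We adopt $\bar D=2\times10^{22}\,\text{GeV/cm}^2$, which is also typical of high latitudes.

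## V. Variant model

A single cascade gives a positron spectrum somewhat narrower than the measured one. Following Ref. [21], we allow two DM components. We take two copies $(\chi_i,S_i)$, each with its own parity broken only by $A_i$. They share the same $\nu_R$ and the same light sector. We choose
$$m_1=6.4~\text{TeV},\qquad m_2=1.6~\text{TeV},\qquad M_i^2=2m_i^2 .$$
Since $\ell_S\propto E_X$, the two rows of the table above give $\bar P_1=0.69$ and $\bar P_2=0.34$. Equation (3.3) gives $\epsilon_{\rm dir}=0.019$ and $0.0012$.

The relic density is set as in the Dirac neutrino portal [22]. The coupling $\lambda_S$ thermalizes $S_i$, and hence $\chi_i$ and one $\nu_R$. At threshold, $\chi\bar\chi\to\nu_R\bar\nu_R$ and $\chi\chi\to\nu_R\nu_R$ each have
$$\sigma v=\frac{y^4m^2}{32\pi(m^2+M^2)^2}=\frac{y^4}{288\pi m^2}.\tag{5.1}$$
The total density of $\chi$ and $\bar\chi$ is then depleted at the rate $\sigma v\,n^2$, so $F_i\simeq2.2\times10^{-26}\,\text{cm}^3\text{s}^{-1}/(\sigma v)_i$ [23]. A common coupling $y\simeq2.9$, which is large but has $y^2/4\pi<1$, gives $F_1=16/17$ and $F_2=1/17$.

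The annihilation products are invisible, so CMB limits on annihilation do not apply. The thermalized $\nu_R$ contributes $\Delta N_{\rm eff}\simeq0.05$–$0.06$. Scattering on nucleons arises at one loop [22] and is below $10^{-50}\,\text{cm}^2$.

## VI. Positron Flux

Each $X_S$ gives two positrons. Since $m_X\gg m_\phi\simeq2m_\mu$, the muon energies are approximately uniform up to $E_0=m/4$. Folding with the boosted Michel spectrum gives $dN/dx=2g(x)$ for $x=E/E_0$, where
$$g(x)=\int_x^1\frac{ds}s\left(\frac53-3s^2+\frac43s^3\right)=-\frac53\ln x-\frac32(1-x^2)+\frac49(1-x^3).\tag{6.1}$$
The mean of $x$ is $0.175$. The $e^\pm$ from one conversion thus carry the energy $f_em$, with $f_e=0.175$.

We use the MED diffusion coefficient $K=0.036\,(E/\text{GeV})^{1/2}\,\text{kpc}^2/\text{Myr}$ and the loss rate $E^2/(\tau_E\,\text{GeV})$ with $\tau_E=10^{16}$ s [24]. The vertical Green function is proportional to $e^{-z^2/\lambda_D^2}$, with
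$$\lambda_D^2=91\,\text{kpc}^2\left[(E/\text{GeV})^{-1/2}-(E'/\text{GeV})^{-1/2}\right].$$
Above 25 GeV, the boundary at $|z|=4.67$ kpc changes the flux by about 1% or less.

We neglect radial gradients. We approximate the vertical source profile of both components by $e^{-z^2/w^2}$, with $w=1$ kpc $\sim\ell_Z+\ell_S$. Then
$$\Phi_{e^+}=\frac c{4\pi}\frac{\tau_E\,\text{GeV}}{E^2}\sum_i\frac{2Q_i}{\sqrt\pi\,w}J_i(E),\qquad
J_i=\int_{E/E_{0i}}^1\frac{g(x')\,dx'}{\sqrt{1+\lambda_D^2(E,x'E_{0i})/w^2}} .\tag{6.2}$$

We choose $Q_1=2.4\times10^{-9}$ and $Q_2=3.0\times10^{-9}\,\text{cm}^{-2}\text{s}^{-1}$, and add a background proportional to $E^{-3.4}$. With $E$ in GeV and $E^3\Phi$ in $\text{GeV}^2\text{m}^{-2}\text{s}^{-1}\text{sr}^{-1}$,
$$E^3\Phi_{e^+}=0.21\,EJ_1+0.26\,EJ_2+9.5\,(E/25)^{-0.4}.\tag{6.3}$$

We compare this with the AMS-02 parametrization of its data [2]. In $(\text{m}^2\,\text{s sr GeV})^{-1}$, it is
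$$\Phi_{\rm AMS}=\frac{E^2}{\hat E^2}\left[0.0651\Big(\frac{\hat E}7\Big)^{-4.07}+6.80\times10^{-5}\Big(\frac{\hat E}{60}\Big)^{-2.58}e^{-\hat E/E_s}\right],$$
with $\hat E=E+1.10$ GeV and $1/E_s=1.23\pm0.34\ \text{TeV}^{-1}$.

| $E$ (GeV) | $J_1$ | $J_2$ | Eq. (6.3) | $E^3\Phi_{\rm AMS}$ |
|---|---|---|---|---|
| 25 | 0.270 | 0.255 | 12.6 | 12.5 |
| 35.4 | 0.291 | 0.255 | 12.8 | 13.1 |
| 50 | 0.311 | 0.243 | 13.6 | 14.0 |
| 70.7 | 0.325 | 0.214 | 15.0 | 15.1 |
| 100 | 0.331 | 0.168 | 16.8 | 16.5 |
| 141 | 0.324 | 0.109 | 18.4 | 17.9 |
| 200 | 0.301 | 0.050 | 19.4 | 19.1 |
| 283 | 0.259 | 0.009 | 19.6 | 19.9 |
| 400 | 0.197 | 0 | 19.7 | 19.9 |
| 566 | 0.124 | 0 | 17.4 | 18.8 |
| 800 | 0.054 | 0 | 11.5 | 16.3 |

The agreement is within 3% up to 400 GeV. At 800 GeV the model is 30% low, but a $1\sigma$ increase of $1/E_s$ alone lowers the AMS curve there by 24%. The masses, normalizations and background were chosen by inspection.

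Equation (4.8) now fixes the decay rates,
$$F_1\Gamma_1=2.2\times10^{-27}\,\text{s}^{-1},\qquad F_2\Gamma_2=1.4\times10^{-27}\,\text{s}^{-1}.\tag{6.4}$$
These correspond to $\lambda_{\rm eff}=5\times10^{-27}$ and $3\times10^{-26}$.

As a reference, suppose the same cascades occurred promptly throughout the halo, at rates $\Gamma^0_i$. In Eq. (6.2), $Q_iJ_i/(\sqrt\pi w)$ would be replaced by $(\rho_\odot F_i\Gamma_i^0/m_i)\int_x^1g\,dx'$. We match the fluxes at their peaks, $x=1/4$, where the integral is $0.262$. This gives $F_i\Gamma^0_i=(5.3,\,1.4)\times10^{-27}\,\text{s}^{-1}$. The $e^\pm$ power per unit DM mass would be
$$W_0=f_e\sum_iF_i\Gamma^0_i=1.2\times10^{-27}\,\text{s}^{-1}.\tag{6.5}$$

## VII. Gamma-ray Flux and Other Constraints

We bound the emission from outside our disk by assuming that all $e^\pm$ energy released there becomes gamma rays. There are four sources.

*Direct production.* Equations (3.3) and (6.4) give
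$$W_{\rm dir}=f_e\sum_iF_i\Gamma_i\,\epsilon_{{\rm dir},i}=7.8\times10^{-30}\,\text{s}^{-1},$$
both in our halo and outside it.

*Other galaxies.* Integrating Eq. (4.1) over space for a galaxy of baryonic mass $M_b$ gives $\int V\,d^3x=\Theta_0M_b/\Sigma_\odot$, at the local neutron fraction. By Eq. (4.3), its conversion cross section satisfies
$$\int P\,d^2b\le0.73\,\Theta_0\,\frac{M_b}{\Sigma_\odot},$$
whatever its shape.

Let $D_{\rm gal}$ be the mean DM column seen from the converting regions of galaxies. The fraction of all $X_L$ in the Universe that convert in galaxies then obeys
$$\epsilon_{\rm gal}\le0.73\,\Theta_0\,\frac{\Omega_{\rm gal}}{\Omega_{\rm DM}}\,\frac{D_{\rm gal}}{\Sigma_\odot}=0.040\,\frac{D_{\rm gal}}{\bar D}.\tag{7.1}$$
Here we used $\Omega_{\rm gal}/\Omega_{\rm DM}\le0.015$ for stars and cold gas [25]. Galactic halos have nearly universal surface densities [26], so we take $D_{\rm gal}/\bar D=1$–$2$. This range is an astrophysical assumption. The bound itself is generous, because most stars lie at column densities well above $\Sigma_\odot$, where $P$ saturates. We obtain
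$$W_{\rm gal}\le2.5\times10^{-29}\,(D_{\rm gal}/\bar D)\ \text{s}^{-1}.$$

*Diffuse gas.* For gas that is smooth on the scale $\ell_Z$, we have $V=\Theta_0n_n/N$. Equation (4.4) gives $P\le4\ell_S\Theta_0^2\int n_n^2dl/N^2$. Even 1 Mpc of cluster gas with $10^{-3}$ baryons per cm$^3$ gives only $P\le3\times10^{-4}$. We assume that there is no large cosmic lepton asymmetry, so that the mean $B-L$ density is well below $10^{-4}\,\text{cm}^{-3}$.

*Vacuum decay.* This is below $10^{-4}$, by Eq. (3.4).

The last two sources are negligible. Including redshift losses, the cosmological column is
$$D_c=\bar\rho_{\rm DM}\int\frac{c\,dt}{1+z}=0.9\times10^{22}\,\text{GeV/cm}^2 .$$
The energy flux from outside our disk is thus
$$
I_{\rm off}\le\frac{W_{\rm dir}(\bar D+D_c)+W_{\rm gal}D_c}{4\pi}=(3.6\text{–}5.4)\times10^{-8}\ \text{GeV cm}^{-2}\text{s}^{-1}\text{sr}^{-1},\tag{7.2}
$$
for $D_{\rm gal}/\bar D=1$–$2$.

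In the same units, halo decay gives $W_0(\bar D+D_c)/4\pi=2.7\times10^{-6}$. This is as large as the entire IGRB above 100 MeV [5]. Regeneration therefore reduces the flux by a factor of at least 50–75, to at most 2% of the IGRB.

Equation (7.2) equals the energy flux of DM decaying entirely into $e^+e^-$ with $\tau=(4\text{–}6)\times10^{28}$ s. This is at or beyond the top of the range of limits in Ref. [6]. The comparison is one of energy fluxes, and we have not repeated their spectral fit.

The $e^\pm$ in our own disk also radiate. Their power per unit area is $f_e\sum_iQ_im_i=3.5\times10^{-6}\,\text{GeV cm}^{-2}\text{s}^{-1}$. Even without synchrotron losses, this gives at most $1.4\times10^{-7}/\sin|b|$ in the units of Eq. (7.2). Such a Galactic foreground accompanies any disk source of the excess, pulsars included. If it is simply added to Eq. (7.2) at $|b|>20^\circ$, the total is still about ten times below halo decay.

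Radiative muon decay puts 0.4% of the muon energy into photons [27]. These add about $6\times10^{-9}$, some 5% of the IGRB above 50 GeV.

The suppression cannot be maintained for an arbitrarily weak force. Equations (4.4) and (4.5) give
$$\bar P\le2\Theta_0^2\,\frac{\ell_S}{\ell_Z}=\frac{2g_B^2N^2\ell_Z\ell_S}{v_\Phi^2}.$$
When this is combined with Eqs. (3.3) and (4.8), $v_\Phi$ cancels:
$$W_{\rm dir}\ge\frac{5f_eQ_1m_1^3}{384\pi^2\bar D\,g_B^2N^2\ell_Z\ell_S}
=1.8\times10^{-31}\,\text{s}^{-1}\left(\frac{10^{-25}}{g_B}\right)^2\frac{\text{kpc}^2}{\ell_Z\ell_S}.\tag{7.3}$$
Keeping the source near the disk requires $\ell_Z,\ell_S\lesssim1$ kpc. The weakest limit of Ref. [6] requires $W_{\rm dir}\lesssim10^{-28}\,\text{s}^{-1}$. Together with Eq. (2.4) and the MICROSCOPE limit, this leaves
$$4\times10^{-27}\lesssim g_B\lesssim10^{-25},\qquad 7\times10^{-18}\lesssim\eta\lesssim4\times10^{-15}.\tag{7.4}$$

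Finally we check the early Universe. Even if every $X_L$ converted, the $e^\pm$ power would be $6\times10^{-28}\,\text{s}^{-1}$, far below the CMB limit of order $10^{-25}\,\text{s}^{-1}$ [28].

The field $X$ never thermalizes. Inverse decays $\phi\phi\to X_S$ give the freeze-in yield $Y\simeq0.33\,M_{\rm Pl}\Gamma_S/(g_*^{3/2}m_X^2)$ [29], so $m_XY\simeq3\times10^{-17}$ GeV. These particles decay at $5\times10^7$ s, when nucleosynthesis allows $m_XY$ up to about $10^{-14}$ GeV [30].

## VIII. Conclusion

In this paper we have constructed a renormalizable model of decaying thermal fermion DM in which positrons are produced mainly where the decay products cross a galactic disk. It reproduces the AMS-02 spectrum with a standard halo and a negligible antiproton flux. The halo and extragalactic gamma rays that exclude conventional decaying DM are reduced by a factor of at least 50–75.

The price is an extremely weak gauge force, a phase $\Theta_0$ of order one, lengths $\ell_Z$ and $\ell_S$ near the disk thickness, and a mild cancellation in $\Delta m^2$. The widths are tree-level results, and Eqs. (4.3), (4.4) and (4.7) are exact for the two-state system. The fluxes rely on a plane-parallel disk and on the stated range of $D_{\rm gal}$. A joint fit with Galactic gamma-ray templates remains to be done.

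The model can be tested in the laboratory. Its benchmark predicts $\eta=1.5\times10^{-15}$, and a null result at the level of a few times $10^{-18}$ would exclude this explanation of the positron excess.
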